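\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{Theor}{Theorem}
\newtheorem{Corol}{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{fact}[lemma]{Fact}
\newtheorem*{MotI}{Motivation I}
\newtheorem*{MotII}{Motivation II}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\TT{\mathbb T}
\def\La{\Lambda}
\def\la{\lambda}
\def\be{\beta}
\def\ve{\varepsilon}
\def\sL{\mathsf L}
\def\sU{\mathsf U}
\def\loc{\mathrm{loc}}

\begin{document}

\title[Stabilization of cycles of arbitrary coindex]{Stabilization of heterodimensional cycles of arbitrary coindex}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37C29, 37D30, 37G25}
\keywords{heterodimensional cycle, coindex, blender, homoclinic class, $C^r$-perturbation}

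\begin{abstract}
Let $f$ be a $C^r$-diffeomorphism, $1\le r\le\infty$, with a cycle associated to saddles $P$ and $Q$ whose indices differ by $k\ge1$. We study when a $C^r$-small perturbation yields hyperbolic sets of all intermediate indices, the first containing $P$ and the last $Q$, with a $C^1$-robust cycle between any two whose indices differ by one or two. This happens if and only if $f$ is approximated by cycles with two heteroclinic orbits from the saddle of smaller unstable index to the other one. We deduce versions in higher coindex of the stabilization theorems of Bonatti, D\'iaz and Kiriki. For $k=2$ the initial cycle itself is stabilized, for instance whenever a central multiplier is non-real. For every $k\ge3$ an example shows that the intermediate sets cannot be avoided.
\end{abstract}
\maketitle

\section{Introduction}

According to a conjecture of Palis \cite{P}, homoclinic tangencies and heterodimensional cycles account for the failure of hyperbolicity. A cycle between two saddles is destroyed by a generic perturbation. One therefore asks whether it can be turned into a robust cycle that still involves those saddles. We study this question without restricting the difference of the indices, and for perturbations of any finite or infinite differentiability. Our starting points are the following results.

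\begin{MotI}[\cite{BD08,BDK,LT}]
Every cycle of coindex one is approximated by robust cycles. These can be associated to hyperbolic sets containing the initial saddles if one of the two homoclinic classes is non-trivial, if a central multiplier is non-real, or if the cycle is non-twisted.
\end{MotI}

In the $C^1$-topology, the first assertion is due to Bonatti and D\'iaz and the second to Bonatti, D\'iaz and Kiriki. Li and Turaev obtained their counterparts for $r=2,\dots,\infty,\omega$. Some hypothesis is needed in the second assertion \cite{BDf}. In higher coindex, the closest result we know is due to Barrientos, D\'iaz, Ki, Lizana and P\'erez.

\begin{MotII}[\cite{BDKLP}]
The partially hyperbolic cycles of coindex two in a class called non-escaping are $C^1$-approximated by diffeomorphisms with robust cycles of coindices one and two.
\end{MotII}

That paper leaves aside higher regularity. It asks whether the new hyperbolic sets can lie in one transitive set, and whether this set can contain the initial saddles \cite[Question 1]{BDKLP}.

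Let us fix the terminology. Throughout, $M$ is a closed manifold of dimension $d$ and $f\in\operatorname{Diff}^r(M)$, $r\in\{1,2,\dots,\infty\}$. A \emph{basic set} is a transitive locally maximal hyperbolic set, and its \emph{index} is its unstable dimension. The invariant manifolds of a saddle are those of its orbit. Two basic sets of different indices have a \emph{cycle} if the unstable set of each meets the stable set of the other. The cycle is \emph{robust} if their continuations have a cycle for all $C^1$-close diffeomorphisms.

For a cycle associated to saddles $P$ and $Q$ we always write
\[
u=\operatorname{index}(P)<\operatorname{index}(Q)=v,\qquad k=v-u .
\]
The number $k$ is the \emph{coindex}. An orbit in $W^u(P)\cap W^s(Q)$ is a \emph{connection}.

\begin{definition}[Stabilization]\label{d.stab} $\,$
\begin{itemize}
\item The cycle \emph{can be $C^r$-stabilized} if there are $g$ arbitrarily $C^r$-close to $f$ with a robust cycle between basic sets containing $P_g$ and $Q_g$, respectively.
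\item It \emph{can be $C^r$-stabilized in steps} if there are $g$ arbitrarily $C^r$-close to $f$ with totally disconnected basic sets
\[
\La_u\ni P_g,\quad \La_{u+1},\ \dots,\ \La_{v-1},\quad \La_v\ni Q_g,\qquad \operatorname{index}(\La_j)=j,
\]
such that $\La_i$ and $\La_j$ have a robust cycle whenever $1\le j-i\le2$.
\end{itemize}
\end{definition}

The first notion is that of \cite{BDK}. \emph{For $k\le2$ the second notion implies the first.}

Order the multipliers of a saddle $R$ by non-increasing modulus. We say that $R$ has a \emph{gap at $j$} if the $j$-th modulus is larger than the next one. In that case there is a strong unstable manifold $W^u_j(R)$ of \emph{dimension} $j$ if $j\le\operatorname{index}(R)$, and a strong stable manifold $W^s_j(R)$ of \emph{codimension} $j$ if $j\ge\operatorname{index}(R)$.

\begin{Theor}\label{t.homoclinic}
Let $f$ have a cycle of any coindex associated to $P$ and $Q$. Assume that the homoclinic class of $P$ is non-trivial, that $Q$ has a gap at $u+1$, and that $W^u_{u+1}(Q)\cap W^s(P)\ne\emptyset$. Then the cycle can be $C^r$-stabilized in steps.
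\end{Theor}

There is a symmetric statement for $f^{-1}$. If $k=1$ the last two hypotheses hold automatically, so the case $k=r=1$ gives \cite[Theorem 1]{BDK}. The next result extends \cite[Corollary 1]{BDK} and turns it into a characterization. It assumes nothing about multipliers, domination or homoclinic classes.

\begin{Theor}\label{t.two}
A cycle of any coindex with at least two connections can be $C^r$-stabilized in steps. More precisely, a cycle of $f$ can be $C^r$-stabilized in steps if and only if $f$ is a $C^r$-limit of diffeomorphisms $g$ for which $P_g$ and $Q_g$ have a cycle with at least two connections.
\end{Theor}

One purpose of stabilization is to merge two classes robustly, and stabilization in steps achieves this. Indeed, sets joined by cycles lie in one chain recurrence class. Moreover, $C^1$-generically the chain recurrence class of a saddle is its homoclinic class \cite{BC}.

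\begin{Corol}\label{c.class}
If a cycle can be $C^r$-stabilized in steps, then $f$ is in the $C^r$-closure of a $C^1$-open set where $P$, $Q$ and all the sets $\La_j$ lie in one chain recurrence class. For $C^1$-generic maps in this open set, that class is the homoclinic class of both $P$ and $Q$.
\end{Corol}

\subsection{Multipliers and signs of a cycle}
We now turn to conditions that need only one connection and no homoclinic orbit. As in \cite{BDK}, the cycle has a \emph{non-real central multiplier} if a contracting multiplier of $P$ of largest modulus, or an expanding multiplier of $Q$ of smallest modulus, is non-real.

Suppose instead that the multipliers of $P$ and $Q$ in positions $u+1$ and $v$ are real and separated from the others by gaps. Then a generic connection gives a sign to generic points of $W^u_{u+1}(Q)\cap W^s(P)$ and of $W^u(Q)\cap W^s_{v-1}(P)$. The cycle is \emph{non-twisted} if both sets contain a point of negative sign; see Definition~\ref{d.nontwisted}. For $k=1$ this is the sign condition of \cite{BDK}.

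\begin{Theor}\label{t.multipliers} $\,$
\begin{itemize}
\item[\bf(A)] Every cycle of coindex two with a non-real central multiplier can be $C^r$-stabilized in steps, and hence $C^r$-stabilized.
\item[\bf(B)] Every non-twisted cycle, of any coindex, can be $C^r$-stabilized in steps.
\end{itemize}
\end{Theor}

Item (B) and Corollary~\ref{c.class} answer both parts of \cite[Question 1]{BDKLP} affirmatively for those non-escaping cycles that are non-twisted; see Remark~\ref{r.signs}.

The words ``in steps'' cannot be deleted from Theorems~\ref{t.homoclinic} and~\ref{t.two} in any coindex larger than two.

\begin{Theor}\label{t.fragile}
For every $k\ge3$ there is a $C^\infty$-diffeomorphism of $S^2\times\TT^k$ with a cycle of coindex $k$ that satisfies the hypotheses of Theorem~\ref{t.homoclinic}, has infinitely many connections, and cannot be $C^1$-stabilized.
\end{Theor}

For $k=1$ the sufficient conditions above are known from \cite{BDK,LT}; our contribution is the case $k\ge2$. We do not treat analytic perturbations. Nor do we decide whether the strong intersection in Theorem~\ref{t.homoclinic} can be omitted, or whether every cycle of higher coindex yields some robust cycle.

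\section{Ingredients of the proofs}

From now on, a perturbation is arbitrarily $C^r$-small, and we omit subscripts for continuations. The symbol $\pitchfork$ denotes intersections where the tangent spaces span that of $M$. We write $x_{\le j}=(x_1,\dots,x_j)$, and similarly $x_{<j}$ and $x_{>j}$.

\subsection{Reductions and local perturbations}
Being stabilizable in steps is a closed condition on $f$, so we may perturb $f$ before proving it. We may also replace $P$ and $Q$ by saddles homoclinically related to them. This follows from the standard fact that finitely many homoclinically related, totally disconnected basic sets lie in a common totally disconnected basic set.

Consider finitely many basic sets and finitely many homoclinic or heteroclinic orbits between them, lying outside these sets. We call these orbits \emph{marked} and choose a marked point on each. A marked point $W$ is isolated in the compact union of all these sets and orbits. Fix a small neighborhood $U$ of $W$. The \emph{push by $t$ at $W$} replaces $f$ by $f\circ h_t$. Here, in a chart, $h_t(z)=z+\varpi(z)\,t$, where $\varpi$ is a fixed bump function supported in $U$ and equal to $1$ near $W$. Since $U$ is fixed before $t$, we have $h_t\to\mathrm{id}$ in $C^\infty$ as $t\to0$.

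An orbit segment that closely follows the given sets and marked orbits meets $U$ only when it passes close to $W$. Thus, if one such segment ends at $w$, another starts at $w'$, and $w,w'\to W$, a push joins them and leaves the other marked orbits intact. All the segments joined below are of this kind.

\begin{lemma}\label{l.transfer}
Let $Y$ be a point of a connection. Let $R,R'$ be saddles with $W^u(R)\pitchfork W^s(P)\ne\emptyset$ and $W^u(Q)\pitchfork W^s(R')\ne\emptyset$, where $R=P$ and $R'=Q$ are allowed. A perturbation supported in an arbitrarily small neighborhood of $Y$ creates an intersection of $W^u(R)$ and $W^s(R')$. It can be taken transverse if $\operatorname{index}(R)\ge\operatorname{index}(R')$.
\end{lemma}

\begin{proof}
Mark the connection and the given heteroclinic orbits. By the inclination lemma, $Y$ is a limit of points of $W^u(R)$ and of points of $W^s(R')$ whose backward, respectively forward, orbits follow the marked ones. Join two such points by a push. Transversality is obtained by perturbing the derivative at the junction.
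\end{proof}

\subsection{Prepared diffeomorphisms}
Suppose that the given basic sets are orbits of saddles. For each marked orbit we may prescribe strong invariant manifolds that contain it. We say that $f$ is \emph{prepared} if it is $C^\infty$ and satisfies (P1)--(P4) below.

\smallskip\noindent{\bf(P1)} Each saddle has a small smooth chart, a product of an unstable and a stable ball, where its return map is linear and block diagonal. The blocks are real numbers or rotations of $\RR^2$ multiplied by scalars, and their moduli strictly decrease.

\smallskip\noindent{\bf(P2)} The numbers $\log\rho$ and $\vartheta/2\pi$, where $\rho$ runs over the moduli of all these blocks and $\vartheta$ over the rotation angles, are algebraically independent over $\mathbb Q$.

\smallskip
For a marked point $W$, choose a backward iterate in a local unstable manifold and a forward iterate in a local stable manifold. Transporting the two linear charts by these iterates gives two coordinate systems near $W$.

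\smallskip\noindent{\bf(P3)} The coordinates of $W$ are non-zero, except those forced to vanish by the invariant manifolds prescribed for $W$.

\smallskip\noindent{\bf(P4)} All minors of the derivative at $W$ of the change of coordinates are non-zero.

\begin{lemma}\label{l.prepared}
After a perturbation, $f$ is prepared and still has the marked orbits, slightly moved, in the prescribed manifolds. Keeping the coordinates of the marked points fixed, the derivatives in (P4) can be put in any given open dense sets of matrices.
\end{lemma}

\begin{proof}
Approximate $f$ by a smooth map whose saddles have distinct multipliers satisfying (P2). These are non-resonant, so Sternberg's theorem \cite{St} gives $C^\infty$ linearizing charts. Compact parts of the strong manifolds vary continuously. Hence near each marked point there are points of the two prescribed manifolds, which we choose with their free coordinates non-zero. A push joins them. Finally, compose with diffeomorphisms supported near the new marked points, fixing them and changing the derivative there. None of this affects sufficiently small linear charts.
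\end{proof}

\begin{fact}\label{f.kronecker}
Assign a number $c_\rho>0$ to each modulus $\rho$. There are a sequence $\ve\to0^+$ and even integers $n_\rho\to\infty$ such that
\[
\min(\rho,\rho^{-1})^{n_\rho}/\ve\to c_\rho
\]
and each $n_\rho\vartheta$ converges modulo $2\pi$ to any prescribed value.
\end{fact}

Indeed, the frequencies $1/(2\log\rho)$ and $\vartheta/(2\pi\log\rho)$ are rationally independent by (P2). It suffices to apply Kronecker's theorem to the corresponding linear flow, with time $-\log\ve$.

\subsection{Reduction to simple saddles}
A saddle is \emph{simple} if it has a gap at every $j=1,\dots,d-1$. Using a homoclinic loop to produce simple saddles is a known idea, see \cite{BDP,BV}. We also need to locate their strong manifolds.

\begin{lemma}\label{l.simple}
Let $f$ be smooth, let $R$ be a saddle of index $i$ satisfying (P1) and (P2), and let $H\in W^s_\loc(R)$ be a homoclinic point. After a perturbation supported near one point of the orbit of $H$, there are simple saddles $R_n\to H$, homoclinically related to $R$, with the following property. For $i\le j<d$ there is a coordinate subspace $E_j\subset E^s(R)$ of dimension $d-j$ such that every compact disk in $(H+E_j)\cap W^s_\loc(R)$ is a $C^1$-limit of disks in $W^s_j(R_n)$.
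\end{lemma}

\begin{proof}
Write the linear return map as $L=\Delta O$, where $\Delta$ is the diagonal matrix of moduli and $O$ is orthogonal. Let $T$ be an iterate of $f$ taking a point of $W^u_\loc(R)$ to $H$, and let $D=DT^{-1}(H)$. After a perturbation all minors of $D$ are non-zero. In particular, $H$ is transverse.

Consider a rotation block, in positions $j,j+1$. For a vector $e$ of this block there is a unique $e'$ with $e'_{\le j+1}=0$ and $(D(e+e'))_{>j+1}=0$. Let $S_je$ be the component of $D(e+e')$ in the block. The Schur complement $S_j$ is invertible, and we may assume that it is not conformal. By Hadamard's inequality, after exchanging the two coordinates if necessary,
\[
|S_je_{j+1}|^2>|\det S_j| .
\]
Let $O_j$ be the rotation taking $S_je_{j+1}$ to a positive multiple of $e_{j+1}$. Then $e_{j+1}$ is an eigenvector of $O_jS_j$ whose eigenvalue has strictly the largest modulus. Take even $n\to\infty$ with $O^{-n}\to O_*$, where $O_*$ equals $O_j$ on each rotation block and $1$ elsewhere. Put $D_*=O_*D$. The lower right principal minors of $D_*$ are non-zero. At a gap they are those of $D$, and inside a block the additional factor is the eigenvalue just mentioned.

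Let $\mathcal W\subset W^s_\loc(R)$ be any compact ball with $H$ in its interior. The Birkhoff--Smale construction gives a fixed point $R_n\to H$ of $F_n=T\circ L^n$, homoclinically related to $R$. Its stable manifold contains a disk $\mathcal W_n\ni R_n$ that converges to $\mathcal W$ in $C^1$, with $F_n(\mathcal W_n)\subset\mathcal W_n$ and $F_n(\mathcal W_n)\to\{H\}$. Therefore
\begin{equation}\label{e.inverse}
DF_n(w)^{-1}=\Delta^{-n}(D_*+o(1))\quad\text{uniformly in }w\in\mathcal W_n .
\end{equation}

Fix $1\le j<d$, and represent planes of codimension $j$ as graphs $x_{\le j}=Nx_{>j}$. The map $\Delta^{-n}$ multiplies $N_{ab}$, $a\le j<b$, by $(\Delta_{bb}/\Delta_{aa})^n$. This factor tends to $0$, unless $(a,b)=(j,j+1)$ is a rotation block, when it equals $1$. So the actions of the maps \eqref{e.inverse} converge in $C^1$, near $N=0$, to a map $\Psi$. If $R$ has a gap at $j$, then $\Psi=0$. Otherwise $\Psi$ takes values in the $N_{j,j+1}$-axis, and on that axis it is the projective action of $O_jS_j$. In both cases $\Psi(0)=0$ and $D\Psi(0)$ has spectral radius less than one.

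Hence, in an adapted norm, any sufficiently small ball around $N=0$ is contracted into its interior by all the maps \eqref{e.inverse} once $n$ is large. For $w=R_n$ we get an attracting invariant plane. Thus $R_n$ has a gap at $j$, and this plane corresponds to its last $d-j$ multipliers.

Let $j\ge i$. The strong stable manifold of codimension $j$ of the fixed point $R_n$ is a closed submanifold of $\mathcal W_n$. Its tangent planes are pulled back from points near $R_n$, so they all belong to that small ball. Its component through $R_n$ is therefore a graph of arbitrarily small slope over $E_j=\{x_{\le j}=0\}$, extending to the boundary of $\mathcal W_n$. The lemma follows.
\end{proof}

\subsection{Organization of the paper}
Section~\ref{s.blenders} gives a criterion for robust intersections. Section~\ref{s.limit} computes the limit dynamics of the unfolding of a connection. In Section~\ref{s.complete} we show that, for certain cycles that we call complete, one connection can be turned into arbitrarily many, and we use these to stabilize the cycle. Section~\ref{s.adapted} produces complete cycles from suitably placed homoclinic points. Theorems~\ref{t.homoclinic}--\ref{t.multipliers} are proved in Section~\ref{s.proofs} and Theorem~\ref{t.fragile} in Section~\ref{s.fragile}.

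\section{Robust cycles and blenders}\label{s.blenders}

The horseshoes in this section are blenders, a mechanism introduced in \cite{BD96}. The idea of sharing a dimension deficit between two blenders is due to Asaoka \cite{A}, and it was adapted to coindex two in \cite{BDKLP}. We prove directly the version that we need.

Consider a chart $\zeta=(p,q)\in\RR^j\times\RR^{d-j}$ whose image contains $[-4,4]^d$. We use the maximum norm and put $I=[-2,2]^d$. A \emph{branch} of $g$ consists of an integer $N\ge1$ and a $C^1$-map $\Phi\colon I\to\RR^d$ such that
\[
(p,q')=\Phi(p',q)\quad\Longrightarrow\quad g^N(p,q)=(p',q').
\]
Its \emph{domain} is the set of these points $(p,q)$ for which $(p,q)$ and $(p',q')$ are both in $I$. We require $N$ to be their first return time to $I$. The models are
\[
\Phi^0=0,\qquad
\Phi^-_c(p',q)=\big(\pm\tfrac32(p'_j-c)\,e_j,\,0\big),\qquad
\Phi^+_c(p',q)=\big(0,\,\pm\tfrac32(q_1-c)\,e_1\big),
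\]
where the signs in front of $\frac32$ are arbitrary.

Fix a small $\kappa\le1/100$. A \emph{family of type $0$} is a single branch at $C^1$-distance less than $\kappa$ from $\Phi^0$. A \emph{family of type $-$} is a pair of branches with disjoint domains, at $C^1$-distance less than $\kappa$ from $\Phi^-_{1/2}$ and $\Phi^-_{-1/2}$. Families of type $+$ are defined likewise. By the implicit function theorem, families persist under $C^1$-perturbations of $g$.

For type $-$ we can solve for $p'_j\approx c\pm\frac23p_j$, and for type $+$ for $q_1\approx c\pm\frac23q_1'$. Put $i=j-1$, $j$, $j+1$ for the types $-$, $0$, $+$, respectively. Each branch then reads
\[
(\zeta_{\le i},\zeta'_{>i})=\widehat\Phi(\zeta'_{\le i},\zeta_{>i}),
\]
where $\widehat\Phi$ is a contraction of $I$ into its interior. This is the usual cross form criterion for a horseshoe, going back to \cite{Sh}. It shows that a family $\mathcal A$ defines a totally disconnected basic set $K_{\mathcal A}$ of index $i$, which is a periodic orbit for type $0$. Its local unstable and stable manifolds are graphs over $[-2,2]^i$ and $[-2,2]^{d-i}$. A point with an infinite past (future) in $I$ along the branches belongs to its unstable (stable) set.

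\begin{proposition}\label{p.blender}
If $\mathcal A$ has type $-$ and $\mathcal B$ has type $0$ or $+$ in the same chart, then $W^u(K_{\mathcal A})\cap W^s(K_{\mathcal B})\ne\emptyset$. This intersection is $C^1$-robust.
\end{proposition}

\begin{proof}
The hypothesis is open, so it is enough to find one intersection. By induction on $N\ge0$ we choose $\Phi_i\in\mathcal A$ for $-N\le i<0$, $\Phi_i\in\mathcal B$ for $0\le i<N$, and points $z^i=(p^i,q^i)\in[-1,1]^d$ for $|i|\le N$, such that
\begin{equation}\label{e.orbit}
q^{-N}=0,\qquad p^N=0,\qquad (p^i,q^{i+1})=\Phi_i(p^{i+1},q^i)\quad(-N\le i<N).
\end{equation}
The branches are never changed once chosen, but the points are corrected at each stage. We start with $z^0=0$.

Suppose that stage $N-1$ is done. Every number in $[-1,1]$ is within $\frac12$ of one of $\pm\frac12$. So there is $\Phi_{-N}\in\mathcal A$ for which the first component $p^{-N}$ of $\Phi_{-N}(p^{-N+1},0)$ has norm at most $\frac34+\kappa$. Likewise there is $\Phi_{N-1}\in\mathcal B$ for which the second component $q^N$ of $\Phi_{N-1}(0,q^{N-1})$ has norm at most $\frac34+\kappa$. Append the points $(p^{-N},0)$ and $(0,q^N)$.

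On sequences with $q^{-N}=0$ and $p^N=0$, use the norm $\max_i4^{N-|i|}|z^i|$. Let $\mathcal T$ be the operator replacing each $(p^i,q^{i+1})$ by $\Phi_i(p^{i+1},q^i)$. It changes the extended sequence only in $q^{-N+1}$ and $p^{N-1}$, by at most $\kappa$, hence by at most $4\kappa$ in norm. For the model maps, each output depends only on an input one step closer to time $0$, with factor at most $\frac32$. Thus $\mathcal T$ has Lipschitz constant at most $\frac38+4\kappa<\frac12$. It has a fixed point within $8\kappa$ of the extended sequence, and this fixed point solves \eqref{e.orbit}.

At stage $N\ge|i|$ the point $z^i$ moves by at most $8\kappa\,4^{|i|-N}$. These corrections add up to less than $11\kappa$. Hence all points keep norm at most $\frac34+12\kappa<1$, and the induction continues. As $N\to\infty$ the points converge to an orbit that follows $\mathcal A$ in the past and $\mathcal B$ in the future.
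\end{proof}

\section{Prepared cycles and their limit maps}\label{s.limit}

Let $f$ be prepared, with a marked connection through $Y$. We denote by $x$ the coordinates coming from $P$ and by $y$ those coming from $Q$. The linear return maps at $P$ and $Q$ are $A$ and $B$, with multipliers $\la_i$ and $\be_i$. Thus $x_{>u}(Y)=0$ and $y_{\le v}(Y)=0$. Near a marked point of $W^u(Q)\cap W^s(P)$ we have
\[
\{x_{\le j}=0\}\subset W^s_j(P),\qquad \{y_{>j}=0\}\subset W^u_j(Q),
\]
whenever these manifolds are defined.

\subsection{Unfolding a connection}
Near $Y$ write $y-y(Y)=G(x-x(Y))$. By (P4), $DG(0)=\sL\sU$, where $\sL$ is lower triangular with unit diagonal and $\sU$ is upper triangular with diagonal entries $\sigma_i\ne0$. Push at $Y$, in the coordinates $y$, by
\[
t=\ve\,\sL\tau ,
\]
where $\ve\to0^+$ and $\tau\in\RR^d$ is bounded.

Let $w,w'$ be close to marked points of $W^u(Q)\cap W^s(P)$, and put $x=x(w)$ and $y'=y(w')$. The orbit of $w$ reaches $w'$, after $n$ returns near $P$, one passage near $Y$ and $m$ returns near $Q$, provided that
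\begin{equation}\label{e.passage}
\eta=G(\xi)+t,\qquad \xi=A^nx-x(Y),\qquad \eta=B^{-m}y'-y(Y),
\end{equation}
with $\xi$ small. The next lemma isolates one central direction at a time. For $k=1$ it gives the affine central maps used in \cite{BD08,BDK,LT}; exploiting the arithmetic of the multipliers to select these maps is an idea from those papers.

\begin{lemma}\label{l.limit}
Let $\ve\to0$, and let $n,m\to\infty$ be even. The following graphs converge in $C^1$ on bounded sets, with $\tau$ included among the variables.
\begin{itemize}
\item[(a)] Let $u<\ell\le v$, let $\la_\ell,\be_\ell$ be real, and suppose that $\la_\ell^n/\ve\to a$ and $\be_\ell^{-m}/\ve\to b$ with $a,b\in(0,\infty)$. Then \eqref{e.passage} holds on graphs over $(y'_{<\ell},x_{\ge\ell})$ that converge to
\[
x_{<\ell}=0,\qquad y'_{>\ell}=0,\qquad b\,y'_\ell=\sigma_\ell\, a\,x_\ell+\tau_\ell .
\]
\item[(b)] If $\be_{u+1}$ is real and $\be_{u+1}^{-m}/\ve\to b\in(0,\infty]$, then $W^u(P)$ contains graphs over $y_{\le u}$ that converge to $y_{>u}=(\tau_{u+1}/b,0,\dots,0)$.
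\item[(c)] If $\la_v$ is real and $\la_v^n/\ve\to a\in(0,\infty]$, then $W^s(Q)$ contains graphs over $x_{>v}$ that converge to $x_{\le v}=(0,\dots,0,-\tau_v/(\sigma_va))$.
\end{itemize}
Only the parts of the graphs lying near the marked points are interpreted as orbits. These orbits pass once near $Y$, at a distance tending to $0$.
\end{lemma}

\begin{proof}
By (P4), for each $i$ the equation $\eta=G(\xi)+t$ is equivalent near the origin to
\[
(\xi_{\le i},\eta_{>i})=G_i(\eta_{\le i},\xi_{>i},t),
\]
with $G_i$ smooth and $G_i(0)=0$. The maps $\ve^{-1}G_i(\ve\,\cdot)$ converge to $DG_i(0)$ in $C^1$ on bounded sets. So if $(\eta_{\le i},\xi_{>i})/\ve$ converges in $C^1$, then $(\xi,\eta)/\ve$ converges in $C^1$ to a solution of
\begin{equation}\label{e.linear}
\sL^{-1}\bar\eta=\sU\bar\xi+\tau .
\end{equation}

For (a) take $i=\ell-1$. Both saddles have gaps at $\ell-1$ and $\ell$, so $\bar\eta_{<\ell}=0$, $\bar\xi_{>\ell}=0$ and $\bar\xi_\ell=ax_\ell$. Row $\ell$ of \eqref{e.linear} gives $\bar\eta_\ell=\sigma_\ell ax_\ell+\tau_\ell$, and $y'_\ell=\be_\ell^m\eta_\ell\to\bar\eta_\ell/b$. Moreover, $x=A^{-n}(x(Y)+\xi)$ and $y'=B^m(y(Y)+\eta)$. The quantities $A^{-n}x(Y)$, $B^my(Y)$, $\ve|\la_{\ell-1}|^{-n}$ and $\ve|\be_{\ell+1}|^m$ all tend to $0$. Hence $x_{<\ell}\to0$ and $y'_{>\ell}\to0$ in $C^1$.

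For (b) with $b<\infty$, repeat this with $\ell=u+1$ and $\xi_{>u}=0$, which is the equation of $W^u(P)$ near $Y$. For (c) with $a<\infty$, take $i=v$ and $\eta_{\le v}=0$, which is the equation of $W^s(Q)$. Then $\bar\xi_{>v}=0$ and row $v$ gives $\sigma_v\bar\xi_v+\tau_v=0$, while $x_v\to\bar\xi_v/a$ and $x_{<v}\to0$. If $b$ or $a$ is infinite, use $\ve'=\be_{u+1}^{-m}$ or $\ve'=\la_v^n$ in place of $\ve$. This replaces $\tau$ by $(\ve/\ve')\tau\to0$.
\end{proof}

\subsection{Non-twisted cycles}

\begin{definition}\label{d.nontwisted}
A prepared cycle is \emph{non-twisted} if $\la_{u+1},\be_{u+1},\la_v,\be_v$ are real and there are a marked connection and marked points $X\in W^u_{u+1}(Q)\cap W^s(P)$ and $Z\in W^u(Q)\cap W^s_{v-1}(P)$ such that
\begin{equation}\label{e.signs}
\sigma_{u+1}\,x_{u+1}(X)\,y_{u+1}(X)<0,\qquad \sigma_v\,x_v(Z)\,y_v(Z)<0,
\end{equation}
for some choice of the iterates defining the coordinates. If $k=1$ we take $X=Z$. A general cycle is \emph{non-twisted} if it is a $C^r$-limit of prepared non-twisted ones.
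\end{definition}

\begin{remark}\label{r.signs}
If $\la_{u+1}$ or $\be_{u+1}$ is negative, the first inequality is achieved by changing an iterate. It is also achieved if there are two candidates for $X$ with the same sign of $y_{u+1}$ and opposite signs of $x_{u+1}$. Symmetric remarks apply to $Z$. In particular, the non-escaping cycles satisfying alternative (b) in both items of condition (NE2) of \cite{BDKLP} are non-twisted. We do not claim this for all non-escaping cycles.
\end{remark}

\section{Complete cycles}\label{s.complete}

\begin{definition}
A cycle is \emph{complete} if $P$ and $Q$ are simple and there are points
\[
Z_j\in W^u_j(Q)\pitchfork W^s_j(P),\qquad j=u,\dots,v .
\]
\end{definition}

Apart from the existence of a connection, these conditions are $C^1$-open. For $j<v$, a push at $Z_j$ moves this intersection off $W^s_{j+1}(P)$, while the other intersections persist. Doing so successively, we may assume that the $Z_j$ lie on different orbits. We mark them, together with any finite set of connections, and prepare $f$. Then $(x_{\le j},y_{>j})$ is a chart centered at $Z_j$.

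\subsection{Multiplication of connections}

\begin{proposition}\label{p.many}
For every $N$, a complete cycle can be perturbed into a complete cycle with at least $N$ connections.
\end{proposition}

\begin{proof}
It suffices to replace one marked connection, through $Y$, by two connections, without affecting the other marked ones. One can then prepare the map again and repeat. Both new orbits will visit neighborhoods of
\[
Y,\ Z_u,\ Y,\ Z_{u+1},\ \dots,\ Y,\ Z_v,\ Y
\]
in this order.

For $u<\ell\le v$ put $\bar x_\ell=x_\ell(Z_{\ell-1})$ and $\bar y_\ell=y_\ell(Z_\ell)$. These numbers are non-zero by (P3). Since $1-\la_\ell^2$ and $1-\la_\ell^{-2}$ have opposite signs, there are $s_\ell\in\{-2,2\}$ and $a_\ell>0$ with
\begin{equation}\label{e.match}
(1-\be_\ell^{-2})\,\bar y_\ell=\sigma_\ell\,a_\ell\,(1-\la_\ell^{s_\ell})\,\bar x_\ell .
\end{equation}
Fact~\ref{f.kronecker} gives $\ve\to0$ and even $n_\ell,m_\ell$ with $\la_\ell^{n_\ell}/\ve\to a_\ell$ and $\be_\ell^{-m_\ell}/\ve\to1$ for all these $\ell$.

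We use $2k$ parameters $\tau_\ell,\theta_\ell$, $u<\ell\le v$. Push at $Y$ by $\ve\sL\tau$, the remaining entries of $\tau$ being zero. Push at $Z_{\ell-1}$ by $\theta_\ell e_\ell$ in the coordinates $x$. For $\iota=0,1$ we look for points $w^\iota_j$ near $Z_j$ such that:
\begin{itemize}
\item $w^\iota_u$ is on the graph in $W^u(P)$ given by Lemma~\ref{l.limit}(b) with $b=\infty$;
\item $w^\iota_{\ell-1}$, after being pushed, reaches $w^\iota_\ell$ as in Lemma~\ref{l.limit}(a), with $(n,m)=(n_\ell+\iota s_\ell,\,m_\ell+2\iota)$;
\item $w^\iota_v$ is on the graph in $W^s(Q)$ given by Lemma~\ref{l.limit}(c) with $a=\infty$.
\end{itemize}
For each $\iota$ these are $(d-u)+kd+v=(k+1)d+k$ scalar equations. So there are as many equations as unknowns $(w,\tau,\theta)$. As $\ve\to0$, the system converges in $C^1$ to
\begin{gather}
x_{\le j}(w^\iota_j)=0,\qquad y_{>j}(w^\iota_j)=0\qquad(u\le j\le v),\label{e.sys1}\\
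\be_\ell^{-2\iota}\,y_\ell(w^\iota_\ell)=\sigma_\ell\,a_\ell\,\la_\ell^{\iota s_\ell}\big(x_\ell(w^\iota_{\ell-1})+\theta_\ell\big)+\tau_\ell\qquad(u<\ell\le v).\label{e.sys2}
\end{gather}
By \eqref{e.match}, the limit system has the solution
\[
w^\iota_j=Z_j,\qquad\theta_\ell=0,\qquad\tau_\ell=\bar y_\ell-\sigma_\ell a_\ell\bar x_\ell .
\]
Its Jacobian there is block triangular and invertible. Indeed, \eqref{e.sys1} prescribes the coordinates of $w^\iota_j$ in a chart, and the two equations \eqref{e.sys2} determine $(\tau_\ell,\theta_\ell)$ because $\la_\ell^{s_\ell}\ne1$.

Hence for small $\ve$ the true system has a solution converging to this one, and all the pushes tend to the identity. We obtain two connections. They are different, because the times between their first two visits near $Y$ differ. The other marked connections avoid the supports of the pushes, so they survive and are different from the new ones.
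\end{proof}

\subsection{Stabilization of complete cycles}

\begin{proposition}\label{p.complete}
Every complete cycle can be $C^r$-stabilized in steps.
\end{proposition}

\begin{proof}
By Proposition~\ref{p.many} we may assume that $f$ is prepared, with $5k+(3k+2)^2$ marked connections. Each of them will be used at most once.

\smallskip\noindent\emph{Construction of the families.}
Fix $u<j\le v$ and a small $\delta>0$. Near $Z_j$ use the chart
\[
\zeta=(p,q),\qquad p=(\delta^{-2}x_{<j},\,\delta^{-1}x_j),\qquad q=(\delta^{-1}y_{j+1},\,\delta^{-2}y_{>j+1}).
\]
On $\{q=0\}$ we have $y_j=y_j(Z_j)+\delta(\gamma p_j+O(\delta))$, where the error is measured in $C^1$ on bounded sets. Here $\gamma\ne0$, since $(x_{<j},y_{\ge j})$ is also a chart by (P4).

Take a connection and apply Lemma~\ref{l.limit}(a) to returns from $Z_j$ to itself, with $\ell=j$, $b=1$ and $\tau_j=y_j(Z_j)+\delta\gamma c$. The limit relation is
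\[
p_{<j}=0,\qquad q'=0,\qquad p_j=\frac{\gamma}{\sigma_ja}\big(p'_j-c+O(\delta)\big).
\]
It is a graph over $(p',q)$. For fixed $\delta$ and small $\ve$, the true relation is therefore a $C^1$-close graph. Every $a>0$ is available by Fact~\ref{f.kronecker}. The choice $a=\frac23|\gamma/\sigma_j|$ gives a branch close to $\Phi^-_c$, and a large $a$ gives a branch close to $\Phi^0$.

If $j<v$, then on $\{p=0\}$ we have similarly $x_{j+1}=x_{j+1}(Z_j)+\delta(\gamma'q_1+O(\delta))$ with $\gamma'\ne0$. Take $\ell=j+1$, $b=1$ and $\tau_{j+1}=-\sigma_{j+1}a\,(x_{j+1}(Z_j)+\delta\gamma'c)$. The limit relation is
\[
p=0,\qquad q'_{>1}=0,\qquad q'_1=\sigma_{j+1}\,a\,\gamma'\big(q_1-c+O(\delta)\big).
\]
For a suitable $a$ this gives a branch close to $\Phi^+_c$.

We use a different connection, with its own $\ve$, for each branch. The orbits of a branch follow only the orbit of $Z_j$ and that connection. So for small $\delta$ the branches are first returns, have disjoint domains, and are not affected by the other pushes. With at most $5k$ connections we obtain basic sets $K_j^-,K_j^0$ for $u<j\le v$, and $K_j^+$ for $u<j<v$, of indices $j-1$, $j$ and $j+1$. By Proposition~\ref{p.blender}, robustly,
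\begin{equation}\label{e.up}
W^u(K^-_j)\cap W^s(K^0_j)\ne\emptyset,\qquad W^u(K^-_j)\cap W^s(K^+_j)\ne\emptyset .
\end{equation}

\smallskip\noindent\emph{Homoclinic relations.}
In each of the charts above, $\{\zeta_{\le u}=0\}\subset W^s(P)$ and $\{\zeta_{>v}=0\}\subset W^u(Q)$. The sets just constructed have indices in $[u,v]$, and their local invariant manifolds are full graphs. Hence every saddle $R$ in them satisfies
\[
W^u(R)\pitchfork W^s(P)\ne\emptyset,\qquad W^u(Q)\pitchfork W^s(R)\ne\emptyset .
\]
The same is true for $R=P$ and $R=Q$.

List $P$, $Q$ and one saddle from each of these sets, at most $3k+2$ saddles in all. For every ordered pair $R\ne R'$ in the list with $\operatorname{index}(R)\ge\operatorname{index}(R')$, apply Lemma~\ref{l.transfer} to an unused connection to get $W^u(R)\pitchfork W^s(R')\ne\emptyset$. Each perturbation is taken small enough to keep the open properties already obtained.

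Now all the listed sets of index $i$ are homoclinically related, so they lie in a totally disconnected basic set $\La_i$, with $P\in\La_u$ and $Q\in\La_v$. For $i<j$ there is a transverse intersection of $W^u(\La_j)$ and $W^s(\La_i)$. When $j-i\le2$, the opposite intersection is given by \eqref{e.up}.
\end{proof}

\begin{remark}\label{r.twice}
With more connections we can build two disjoint copies of every family. Then $W^u(\La_{j-1})\cap W^s(\La_j)$ robustly contains two different orbits. All our stabilization results are reduced to Proposition~\ref{p.complete}, so they hold with this additional property, and with the transverse intersections found above.
\end{remark}

\section{Stabilization of cycles with adapted homoclinic points}\label{s.adapted}

The hypothesis of the next proposition is modeled on the adapted homoclinic intersections of \cite{BDK}.

\begin{proposition}\label{p.adapted}
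Let $f$ be prepared, and let $Z\in W^s_\loc(P)$ lie on a marked orbit of $W^u(Q)\cap W^s(P)$. Suppose that there are maps $g_\nu\to f$, obtained by pushes, each having a connection and a homoclinic point $H_\nu\in W^s_\loc(P)$ of $P$, with $H_\nu\to Z$. Then the cycle can be $C^r$-stabilized in steps.
\end{proposition}

\begin{proof}
We first replace $P$. By (P4), every affine $x$-coordinate subspace of codimension $v$ through $Z$ is transverse to $W^u(Q)$ at $Z$. Fix $\nu$ so large that the parallel subspaces through $H_\nu$ cross $W^u(Q,g_\nu)$ transversely near $Z$. Apply Lemma~\ref{l.simple} to $g_\nu$ and $H_\nu$, with a perturbation that preserves these crossings and the connection. We get a simple saddle $P'$, homoclinically related to $P$, with $W^s_v(P')\pitchfork W^u(Q)\ne\emptyset$. Lemma~\ref{l.transfer} turns the connection into one from $P'$ to $Q$.

We may thus assume that $P$ is simple and that the cycle is prepared, with a marked connection and a marked point $Z'\in W^s_v(P)\cap W^u(Q)$. We now replace $Q$. Apply Lemma~\ref{l.limit}(c) with $\tau=0$, that is, without perturbing. It gives disks in $W^s(Q)$ that converge to $\{x_{\le v}=0\}$ near $Z'$. They cross $\{y_{>v}=0\}$ at homoclinic points of $Q$ converging to $Z'$.

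For $u\le j\le v$, the point $Z'$ belongs to $\{x_{\le j}=0\}\subset W^s_j(P)$. By (P4), this manifold is transverse to every $j$-dimensional affine $y$-coordinate subspace through $Z'$. Choose one of the homoclinic points, $H'$, so close to $Z'$ that the parallel subspaces through $H'$ still cross $W^s_j(P)$ transversely. Apply Lemma~\ref{l.simple} to the inverse map and to the iterate of $H'$ in $W^u_\loc(Q)$, again preserving the crossings and the connection. We get a simple saddle $Q'$, homoclinically related to $Q$, with
\[
W^u_j(Q')\pitchfork W^s_j(P)\ne\emptyset\qquad(u\le j\le v).
\]
Lemma~\ref{l.transfer} gives a connection from $P$ to $Q'$. The resulting cycle is complete, and Proposition~\ref{p.complete} applies.
\end{proof}

\section{Proof of Theorems~\ref{t.homoclinic}, \ref{t.two} and \ref{t.multipliers}}\label{s.proofs}

To stabilize a cycle we verify the hypothesis of Proposition~\ref{p.adapted}. We keep the notation of Section~\ref{s.limit}.

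\subsection{Proof of Theorem~\ref{t.two}}
Prepare $f$ with two marked connections, one of them through $Y$, and a marked point $Z\in W^u(Q)\cap W^s(P)$. Push at $Y$ by $t=B^{-m}y(Z)$. The orbit of $Y\in W^u(P)$ then reaches the point $w$ with $y(w)=y(Z)+B^my(Y)$, and $w\to Z$ as $m\to\infty$. A push at $Z$ sending $w$ to $Z$ makes this orbit homoclinic. The second connection is untouched, so Proposition~\ref{p.adapted} applies. This proves the first assertion and, by closedness, the ``if'' part.

Conversely, let $g$ and $\La_u,\dots,\La_v$ be as in Definition~\ref{d.stab}. Choose saddles $R_j\in\La_j$ with $R_u=P$ and $R_v=Q$. The invariant manifolds of $R_j$ accumulate on those of $\La_j$, so two pushes create a cycle of coindex one between $R_{j-1}$ and $R_j$. One of $\La_{j-1},\La_j$ is non-trivial, by the Kupka--Smale theorem. Apply Theorem~\ref{t.homoclinic}, which is proved independently below, together with Remark~\ref{r.twice}. The properties obtained are open, so we can do this for each $j$ in turn. After enlarging the basic sets, each $W^u(\La_{j-1})\cap W^s(\La_j)$ contains points $Y_j,Y'_j$ on different orbits, and $W^u(R_j)\pitchfork W^s(R_{j-1})\ne\emptyset$. The inclination lemma gives $W^u(Q)\pitchfork W^s(P)\ne\emptyset$.

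Mark all the $Y_j$ and $Y_j'$. By transitivity and shadowing in $\La_j$, there are orbit segments from points arbitrarily close to $Y_j$ to points arbitrarily close to $Y_{j+1}$ that follow these two orbits and $\La_j$. In the same way $Y_{u+1}$ is approximated by points of $W^u(P)$, and $Y_v$ by points of $W^s(Q)$. Pushes at the $Y_j$ join these pieces into a connection. Pushes at the $Y'_j$ give a second one. \qed

\subsection{Proof of Theorem~\ref{t.homoclinic}}
Prepare $f$, marking a homoclinic orbit of $P$, a connection, and an orbit in $W^u_{u+1}(Q)\cap W^s(P)$. The last intersection is then transverse. By the inclination lemma it is inherited by saddles homoclinically related to $P$. By Lemmas~\ref{l.simple} and~\ref{l.transfer} we may therefore assume that $P$ is simple. Prepare again, marking a connection through $Y$, a point $Z\in W^u_{u+1}(Q)\cap W^s(P)$, and the orbit of a homoclinic point $H\in W^s_\loc(P)$. By (P3), $c=x_{u+1}(H)\ne0$.

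Let $\bar y\ne0$ be the component of $y(Z)$ in the block of $\be_{u+1}$, and put $\phi(\eta)=(\sL^{-1}\eta)_{u+1}$. By Lemma~\ref{l.prepared} we may assume that $\phi(\bar y)\ne0$. Since $y_{>u+1}(Z)=0$, Fact~\ref{f.kronecker} gives $\ve,n,m$ with
\[
|\be_{u+1}|^{-m}/\ve\to1,\qquad B^{-m}y(Z)/\ve\to\bar y,\qquad \la_{u+1}^n/\ve\to a=\Big|\frac{\phi(\bar y)}{\sigma_{u+1}c}\Big| .
\]

Near $Y$ we consider two disks of $W^u(P)$. One is $\{\xi_{>u}=0\}$. The other comes from a disk through $H$ by applying $A^n$, and has the form $\xi_{>u}=\ve\,(ac\,e_{u+1}+o(1))$, with the error small in $C^1$. In the coordinates $\eta=G(\xi)$ both are graphs over $\eta_{\le u}$. At their points with $\eta_{\le u}=O(\ve)$ we have $\eta=O(\ve)$ and $\phi(\eta)=(\sU\xi)_{u+1}+o(\ve)$. So $\phi(\eta)/\ve$ tends to $0$ on the first disk and to $\sigma_{u+1}ac=\pm\phi(\bar y)$ on the second. Name the disks $D'$ and $D''$ so that the limit on $D''$ minus the limit on $D'$ equals $\phi(\bar y)$.

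Take $\eta'\in D'$ with $\eta'_{\le u}=0$, and $\eta''\in D''$ with $\eta''_{\le u}=(B^{-m}y(Z))_{\le u}$. The vector $\omega=\eta''-\eta'-B^{-m}y(Z)$ satisfies
\[
\omega=O(\ve),\qquad \omega_{\le u}=0,\qquad \omega_{u+1}=\phi(\omega)=o(\ve).
\]
Since $Q$ has a gap at $u+1$, it follows that $B^m\omega\to0$.

Push at $Y$ by $t=-\eta'$. The point $\eta'$ now lies on a connection. The orbit of $\eta''$ reaches the point with coordinates $y(Z)+B^m(y(Y)+\omega)$, which tends to $Z$. A push at $Z$ makes this orbit homoclinic without affecting the connection. Proposition~\ref{p.adapted} ends the proof. \qed

\subsection{Proof of (A) in Theorem~\ref{t.multipliers}}
Passing to $f^{-1}$ if necessary and perturbing, we may assume that $f$ is prepared and that $\la_{u+1},\la_{u+2}$ form a rotation block. Recall that $v=u+2$. Let $Y$ and $Z\in W^u(Q)\cap W^s(P)$ be the marked points. Let $\bar x\ne0$ be the component of $x(Z)$ in that block, and let $\bar y\ne0$ be the component of $y(Z)$ in the block of $\be_v$.

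Let $J$ be the upper left $v\times v$ block of $DG(0)$, and let $c\in\RR^2$ consist of the last two entries of $-J^{-1}\bar y_{\le v}$. By Lemma~\ref{l.prepared} we may assume that $c\ne0$. By Fact~\ref{f.kronecker}, choose $\ve,n,m$ so that $|\be_v|^{-m}/\ve\to1$, the orthogonal part of $B^m$ tends to the identity, and $A^n\bar x/\ve\to c$. Push at $Y$ by
\[
t=B^{-m}y(Z)=\ve(\bar y+o(1)).
\]

As in the proof of Theorem~\ref{t.two}, the orbit of $Y$ reaches a point $w\to Z$. The manifold $W^u(P)$ at $Y$ is a graph over $y_{\le u}$. The diagonal part of $B^m$ multiplies the entries of its slope by $|\be_i/\be_j|^m$, $j\le u<i$, and each of these factors tends to $0$ or equals $1$. Hence $W^u(P)$ contains disks through $w$ that converge in $C^1$ to an affine disk through $Z$. In the coordinates $y$, the direction of this disk depends only on $B$ and $DG(0)$. By Lemma~\ref{l.prepared} we may assume from the start that it is transverse to $\{x_{\le u}=0\}$.

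Next solve $\eta=G(\xi)+t$ with $\eta_{\le v}=0$ and $\xi_{>v}=(A^nx(Z))_{>v}=o(\ve)$. Then $\xi_{\le v}/\ve\to-J^{-1}\bar y_{\le v}$. By the choice of $n$, we get $A^{-n}(x(Y)+\xi)\to x(Z)$. So there are points $w'\in W^s(Q)$ tending to $Z$.

The push at $Z$ sending $w$ to $w'$ creates a connection. The pushed disk still crosses $\{x_{\le u}=0\}$, at a point tending to $Z$. This gives the homoclinic points required in Proposition~\ref{p.adapted}. \qed

\subsection{Proof of (B) in Theorem~\ref{t.multipliers}}
We may assume that the cycle is prepared and satisfies \eqref{e.signs}. Let first $k\ge2$. The numbers
\[
b=-\frac{\sigma_{u+1}\,x_{u+1}(X)}{y_{u+1}(X)},\qquad a=-\frac{y_v(Z)}{\sigma_v\,x_v(Z)}
\]
are positive. Choose $\ve$ and even $n,m,n',m'$ such that
\[
\la_{u+1}^n/\ve\to1,\qquad\be_v^{-m}/\ve\to1,\qquad\la_v^{n'}/\ve\to a,\qquad\be_{u+1}^{-m'}/\ve\to b .
\]
Push at $Y$ by $t=B^{-m}y(Z)-G(A^nx(X))$. By \eqref{e.passage}, the point $w$ with $x(w)=x(X)+A^{-n}x(Y)$ reaches the point $w'$ with $y(w')=y(Z)+B^my(Y)$. We have $w\to X$, $w'\to Z$ and
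\[
\tau=\sL^{-1}t/\ve\ \longrightarrow\ y_v(Z)\,\sL^{-1}e_v-x_{u+1}(X)\,\sU e_{u+1}.
\]
As $u+1<v$, this gives $\tau_{u+1}\to-\sigma_{u+1}x_{u+1}(X)$ and $\tau_v\to y_v(Z)$.

Apply (b) and (c) of Lemma~\ref{l.limit} with $m'$ and $n'$. We get disks in $W^u(P)$ converging to $\{y_{>u}=y_{>u}(X)\}$ near $X$, and disks in $W^s(Q)$ converging to $\{x_{\le v}=x_{\le v}(Z)\}$ near $Z$. The orbits of $X$ and $Z$ are different, since $x_{u+1}(X)\ne0=x_{u+1}(Z)$. A push at $X$ joins the first disk to $w$, and a push at $Z$ joins $w'$ to the second disk. This creates a connection. By (P4), the pushed first disk crosses $\{x_{\le u}=0\}$ at a point tending to $X$. So Proposition~\ref{p.adapted} applies to the orbit of $X$.

If $k=1$, take $\tau=y_v(Z)e_v$, $b=1$ and $a$ as above. Both limit disks pass through $X=Z$. One push joins them, and we conclude in the same way. \qed

\section{Fragile cycles. Proof of Theorem~\ref{t.fragile}}\label{s.fragile}

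The example is a skew product whose fiber maps are deformations in the style of Ma\~n\'e \cite{M}. Its basic sets of extreme indices are forced to be too thin to have a robust cycle. Here $d=k+2\ge5$.

\subsection{The example}
Let $\varphi$ be a diffeomorphism of $\TT^{k-2}$ that is a product of circle maps with derivatives in $[\frac1{100},\frac32]$, and satisfies $\varphi(\theta)=\theta/100$ near $0$. Let $C$ be a symmetric automorphism of $\TT^2$ with eigenvalues $\mu>1000$ and $\mu^{-1}$. Let $\alpha,\omega$ be the corresponding local coordinates.

Fix $\ve_0>0$ small in terms of $\mu$. Take a smooth compactly supported $\psi\colon\RR\to\RR$ with
\[
\psi(0)=0,\qquad e^{-\ve_0}-\mu=\psi'(0)\le\psi'\le\mu .
\]
Take a bump function $0\le\varpi(\omega,\theta)\le1$, equal to $1$ near the origin and supported in a small ball where $\varphi$ is linear. For small $\delta>0$, define a diffeomorphism $F_0$ of $\TT^k$ by replacing the component $\mu\alpha$ of $C\times\varphi$ near the origin with
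\[
\mu\alpha+\delta\,\psi(\alpha/\delta)\,\varpi(\omega,\theta).
\]
Define $F_1^{-1}$ in the same way from $C^{-1}\times\varphi$, exchanging $\alpha$ and $\omega$. The origin is a sink of $F_0$ and a source of $F_1$. Both maps are isotopic to $C\times\mathrm{id}$.

Let $S$ be a Smale horseshoe map of $S^2$, whose chain recurrent set consists of a sink, a source and an affine horseshoe $\Omega$. We take derivatives $\pm\operatorname{diag}(3,\mu^{-1})$ and $\pm\operatorname{diag}(\mu,\frac13)$ on its two rectangles $V_0$ and $V_1$. Using the isotopy, define a smooth diffeomorphism $f(b,z)=(S(b),F_b(z))$ with $F_b=F_i$ for $b$ near $V_i$.

Let $b_i\in V_i$ be the fixed points of $S$. Then $P=(b_0,0)$ has index $1$ and $Q=(b_1,0)$ has index $d-1$. The invariant set $\Omega\times\{0\}$ contains infinitely many heteroclinic orbits in both directions, and transverse homoclinic orbits of both saddles. The saddle $Q$ has a gap at $2$, and $W^u_2(Q)\supset W^u_\loc(b_1)\times\{0\}$ meets $W^s(P)$. So the hypotheses of Theorem~\ref{t.homoclinic} hold.

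\subsection{Lyapunov exponents}
Let $E$ be spanned by the unstable direction of $S$ and $\partial_\alpha$. Let $E^c$ be the $\theta$-directions, and let $E'$ be spanned by $\partial_\omega$ and the stable direction of $S$. Up to $O(\delta)$, the derivative of $f$ over $V_0$ is diagonal, with the following rates:
\begin{itemize}
\item on $E$, the rates are $3$ and a number in $[e^{-\ve_0},2\mu]$ that equals $\mu$ outside the deformed region;
\item on $E^c$, they are in $[\frac1{100},\frac32]$, and equal $\frac1{100}$ in the deformed region;
\item on $E'$, both equal $\mu^{-1}$.
\end{itemize}
The inverse of the derivative over $V_1$ has the same description, with $E$ and $E'$ exchanged.

Take $\delta$ small and $g$ sufficiently $C^1$-close to $f$. By the cone criterion, the maximal invariant set of $g$ near $\Omega\times\TT^k$ has a dominated splitting close to $E\oplus E^c\oplus E'$, for which we keep the same notation. A filtration for $S$ shows that this set contains every basic set through $P_g$ or $Q_g$. Write $\mathfrak m$ for the smallest singular value. On this set $\|Dg\|\le3\mu$ and $\mathfrak m(Dg|E)\ge e^{-2\ve_0}$. Moreover, wherever $\mathfrak m(Dg|E)<2$ we have
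\[
\|Dg|E\|\le3.1,\qquad \|Dg|E^c\oplus E'\|\le1/99 .
\]

Consider an ergodic measure on this set with exponents $\chi_1\ge\dots\ge\chi_d$ and $\chi_2<0$. The integral of $\log\mathfrak m(Dg|E)$ is at most $\chi_2$. So the set where $\mathfrak m(Dg|E)\ge2$ has measure at most $2\ve_0/\log2$. As $\ve_0$ is small in terms of $\mu$, we obtain
\begin{equation}\label{e.exponents}
\chi_1<\log4,\qquad\chi_2<0,\qquad\chi_3<-\log50 .
\end{equation}
The same statement holds for $g^{-1}$.

\subsection{Absence of robust cycles}
Let $\La\ni P_{g_0}$ and $\Sigma\ni Q_{g_0}$ be basic sets of some $g_0$ close to $f$. Take disjoint compact isolating neighborhoods $V$ and $V'$ of them. For $g$ near $g_0$ put
\[
X_g=\bigcap_{n\ge0}g^n(V),\qquad X'_g=\bigcap_{n\ge0}g^{-n}(V').
\]

\begin{lemma}\label{l.null}
The set $\mathcal X=X_g\times X_g'$ has zero five-dimensional Hausdorff measure.
\end{lemma}

\begin{proof}
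Let $\mathcal F=g\times g^{-1}$. The sets $\mathcal F^{-n}(\mathcal X)$ decrease to $\La_g\times\Sigma_g$. Both marginals of an ergodic measure on $\La_g\times\Sigma_g$ satisfy \eqref{e.exponents}, for $g$ and $g^{-1}$ respectively. So the sum of its five largest exponents is less than $2\log4-\log50<0$.

The uniform growth rate of a continuous subadditive cocycle over a compact system is the supremum of its rates over ergodic measures \cite{Sc}. Hence $\|\wedge^5D\mathcal F^n\|$ decays exponentially on $\La_g\times\Sigma_g$, and also along orbit segments in a neighborhood of it. Its supremum $c_n$ on $\mathcal F^{-n}(\mathcal X)$ therefore tends to $0$.

We now use the covering estimate of Douady and Oesterl\'e \cite{DO}. Let $\mathcal H_\varrho$ be the infimum of $\sum\varrho_i^5$ over covers by balls of radii $\varrho_i\le\varrho$. If a $C^1$-map satisfies $\|\wedge^5D\|\le c$ on a compact set, with $c$ small, then for all small $\varrho$ it multiplies $\mathcal H_\varrho$ of that set by at most $C_0c$. Here $C_0$ depends only on the dimension. For large $n$ and small $\varrho$ this gives
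\[
\mathcal H_\varrho(\mathcal X)\le C_0c_n\,\mathcal H_\varrho(\mathcal F^{-n}(\mathcal X))\le\tfrac12\,\mathcal H_\varrho(\mathcal X)<\infty .
\]
Thus $\mathcal H_\varrho(\mathcal X)=0$.
\end{proof}

Since $d\ge5$, it follows that in any chart the differences between points of $W^s(\Sigma_g)$ and points of $W^u(\La_g)$ form a Lebesgue null set.

Fix $N$, and let $I_g=g^N(X_g)\cap X'_g$. This compact set depends upper semicontinuously on $g$, so the condition $I_g=\emptyset$ is open. We claim that it is dense near $g_0$.

Take $g_1$ near $g_0$ and $w\in I_{g_1}$. The point $w$ is not periodic and lies outside $\La_{g_1}\cup\Sigma_{g_1}$. The sets $g^{-n}(X_g)$ and $g^n(X'_g)$ shrink uniformly to the basic sets. So $w$ has a neighborhood $U$ such that, for all $g$ near $g_1$, the orbit of a point of $I_g\cap U$ meets $U$ only once.

Let $\tilde g=g\circ h_t$ be a small push supported in $U$, where $h_t$ is the translation by $t$ on a compact neighborhood $U'$ of $w$. If $z\in I_{\tilde g}\cap U'$, then $z\in W^u(\La_g)$ and $z+t\in W^s(\Sigma_g)$, both manifolds being those of $g$. This is impossible for almost every $t$. So the condition $I_g\cap U'=\emptyset$ is open and dense near $g_1$. The interiors of finitely many sets $U'$ cover $I_{g_1}$, and hence cover $I_g$ for $g$ near $g_1$. This proves the claim.

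Intersecting over $N$, Baire's theorem gives $g$ arbitrarily $C^1$-close to $g_0$ with $W^u(\La_g)\cap W^s(\Sigma_g)=\emptyset$. So $\La$ and $\Sigma$ have no robust cycle, and Theorem~\ref{t.fragile} follows. \qed

\begin{thebibliography}{99}

\bibitem{A} M. Asaoka, \emph{Stable intersection of Cantor sets in higher dimension and robust homoclinic tangency of the largest codimension}, Trans. Amer. Math. Soc. 375 (2022).

\bibitem{BDKLP} P. G. Barrientos, L. J. D\'iaz, Y. Ki, C. Lizana and S. A. P\'erez, \emph{Robust heterodimensional cycles of co-index two via split blending machines}, arXiv:2511.12412.

\bibitem{BC} C. Bonatti and S. Crovisier, \emph{R\'ecurrence et g\'en\'ericit\'e}, Invent. Math. 158 (2004).

\bibitem{BD96} C. Bonatti and L. J. D\'iaz, \emph{Persistent nonhyperbolic transitive diffeomorphisms}, Ann. of Math. 143 (1996).

\bibitem{BD08} C. Bonatti and L. J. D\'iaz, \emph{Robust heterodimensional cycles and $C^1$-generic dynamics}, J. Inst. Math. Jussieu 7 (2008).

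\bibitem{BDf} C. Bonatti and L. J. D\'iaz, \emph{Fragile cycles}, J. Differential Equations 252 (2012); arXiv:1103.3255.

\bibitem{BDK} C. Bonatti, L. J. D\'iaz and S. Kiriki, \emph{Stabilization of heterodimensional cycles}, Nonlinearity 25 (2012); arXiv:1104.0980.

\bibitem{BDP} C. Bonatti, L. J. D\'iaz and E. R. Pujals, \emph{A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources}, Ann. of Math. 158 (2003).

\bibitem{BV} C. Bonatti and M. Viana, \emph{Lyapunov exponents with multiplicity 1 for deterministic products of matrices}, Ergodic Theory Dynam. Systems 24 (2004).

\bibitem{DO} A. Douady and J. Oesterl\'e, \emph{Dimension de Hausdorff des attracteurs}, C. R. Acad. Sci. Paris 290 (1980).

\bibitem{LT} D. Li and D. Turaev, \emph{Persistence of heterodimensional cycles}, Invent. Math. 236 (2024); arXiv:2105.03739.

\bibitem{M} R. Ma\~n\'e, \emph{Contributions to the stability conjecture}, Topology 17 (1978).

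\bibitem{P} J. Palis, \emph{Open questions leading to a global perspective in dynamics}, Nonlinearity 21 (2008).

\bibitem{Sc} S. J. Schreiber, \emph{On growth rates of subadditive functions for semiflows}, J. Differential Equations 148 (1998).

\bibitem{Sh} L. P. Shilnikov, \emph{On a Poincar\'e--Birkhoff problem}, Math. USSR-Sb. 3 (1967).

\bibitem{St} S. Sternberg, \emph{On the structure of local homeomorphisms of Euclidean $n$-space, II}, Amer. J. Math. 80 (1958).

\end{thebibliography}

\end{document}
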